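\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{summary}{Summary of Main Result}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\ux}{\underline{x}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Br}[1]{\Bigl\langle #1\Bigr\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title[A direct proof of the conservation laws for the GP hierarchy]{A direct proof of the conservation laws for the cubic Gross-Pitaevskii hierarchy on $\mathbb{R}$}
\author{Claude}
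\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mendelson, Nahmod, Pavlovi\'c and Staffilani found infinitely many conserved quantities for the cubic Gross-Pitaevskii hierarchy on $\R$. We give an elementary proof of their theorem: each quantity is the integral of a density which obeys a continuity equation. The proof uses no uniqueness theorem, no quantum de Finetti theorem and no solutions of the nonlinear Schr\"odinger equation. The density matrices need not be positive.
\end{abstract}

\maketitle

\section{Introduction}

The Gross-Pitaevskii (GP) hierarchy describes a Bose gas in the limit of infinitely many particles. In one dimension it is the linear system
\begin{equation}\label{equ:gp}
i\partial_t\gamma^{(k)}=-\sum_{\ell=1}^k(\partial_{x_\ell}^2-\partial_{x_\ell'}^2)\gamma^{(k)}+2\kappa B_{k+1}\gamma^{(k+1)},\qquad k\in\bN,
\end{equation}
for kernels $\gamma^{(k)}(t,\ux;\ux')$, $\ux,\ux'\in\R^k$, where $\kappa\in\{\pm1\}$ and
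\[
(B_{k+1}\gamma^{(k+1)})(\ux;\ux')=\sum_{\ell=1}^k\Bigl(\gamma^{(k+1)}(\ux,x_\ell;\ux',x_\ell)-\gamma^{(k+1)}(\ux,x'_\ell;\ux',x'_\ell)\Bigr).
\]
The products $\prod_{\ell=1}^k\phi(t,x_\ell)\overline\phi(t,x_\ell')$ satisfy \eqref{equ:gp} when $\phi$ solves the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{equ:nls}
i\partial_t\phi=-\partial_x^2\phi+2\kappa|\phi|^2\phi .
\end{equation}
This equation is integrable \cite{ZS,FT} and has a sequence of integrals of motion $I_n(\phi)$. Mendelson, Nahmod, Pavlovi\'c and Staffilani \cite{MNPS} constructed operators $\W_n^j$ which play the same role for the hierarchy. Our purpose is to give a short, self-contained proof of their theorem, stated precisely as Theorem \ref{main} below.

\begin{summary}
Along a smooth admissible solution of \eqref{equ:gp}, the quantity $\Tr\W_n^j\gamma^{(k)}(t)$ does not depend on $t$. Its value is the average of $I_n$ over the de Finetti measure of the initial data.
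\end{summary}

The idea is that one can compute with an arbitrary solution as if it were a product. Since $\gamma^{(k)}$ is symmetric in $\ux$ and in $\ux'$, we may write
\[
\gamma^{(k)}(\ux;\ux')=\br{u(x_1)v(x_1')\cdots u(x_k)v(x_k')},
\]
where $u,v$ are commuting \emph{symbols} and the linear map $\br{\cdot}$ is defined by this formula and its derivatives. The hierarchy then says that, inside the bracket, $u$ and $v$ obey the NLS and its conjugate. A local conservation law of the NLS is a polynomial identity in $u$, $v$ and their derivatives, and its bracket is a local conservation law of the hierarchy.

We prove the required polynomial identity as well. The only analysis needed is the Sobolev embedding and restriction theorems and the singular value decomposition.

\subsection*{Organization of paper}
In \S\ref{sec:gp} we discuss earlier work and record the regularity of solutions. The operators are defined in \S\ref{sec:def} and the theorem is stated in \S\ref{sec:main}. In \S\ref{sec:formal} we introduce the bracket and carry out the algebra. The proof is completed in \S\ref{sec:general}.

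\section{On the hierarchy and its solutions}\label{sec:gp}

\subsection{Earlier work on conserved quantities}
Chen, Pavlovi\'c and Tzirakis \cite{CPT} proved conservation of energy, the case $n=3$, by computing with the kernels. Chen and Pavlovi\'c \cite{CP} then obtained higher order energies, which correspond to powers of the NLS energy.

The proof for all $n$ in \cite{MNPS} combines the quantum de Finetti theorem \cite{HM,Stormer} with the unconditional uniqueness theorem of Hong, Taliaferro and Xie \cite{HTX}. This represents the solution as an average of NLS solutions. The conservation of $I_n$ is quoted from \cite{FT}, and the operators are passed through the average by Hille's theorem. Ammari, Liard and Rouffort \cite{ALR} gave another route to uniqueness, by showing that the hierarchy is equivalent to a Liouville equation for the de Finetti measures. Lemma \ref{lem:rules}(iii) below is an algebraic counterpart of that equation.

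A second approach is due to Mendelson, Nahmod, Pavlovi\'c, Rosenzweig and Staffilani \cite{MNPRS}. They work with Schwartz kernels, without admissibility or de Finetti measures, and show that the corresponding functionals commute for a weak Lie-Poisson structure built from distribution-valued operators. This yields conservation, and also involution, which we do not address. As in their work, we define the operators directly by a recursion and treat $\phi$ and $\overline\phi$ as independent.

Our two algebraic devices are classical. Writing a sequence as a linear functional of products of symbols is the umbral, or symbolic, method \cite{RT}. The derivation of local conservation laws from a Riccati equation, used in Lemma \ref{lem:local}, can be found in \cite{ZS,WSK,FT}. What we add is the observation that together they prove the theorem directly.

\subsection{Mild solutions and their kernels}
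On $L^2(\R^k)$ set
\[
\Lambda=\prod_{\ell=1}^k(1-\partial_{x_\ell}^2)^{1/2},\qquad
\|\gamma\|_{\frh_k^s}=\Tr|\Lambda^s\gamma\Lambda^s|,
\]
and let $U(t)=\prod_\ell \exp\bigl(it(\partial_{x_\ell}^2-\partial_{x_\ell'}^2)\bigr)$ be the free evolution of kernels.

\begin{defn}\label{defn:sol}
Let $J$ be an interval containing $0$. We call $(\gamma^{(k)}(t))_{k\in\bN}$ a \emph{regular solution} on $J$ if, for every $k$,
\begin{enumerate}
\item $\|\gamma^{(k)}(t)\|_{\frh^s_k}$ is locally bounded on $J$ for every $s\geq0$;
\item $\gamma^{(k)}$ is symmetric in $\ux$ and, separately, in $\ux'$, and $\gamma^{(k)}=\Tr_{k+1}\gamma^{(k+1)}$;
\item the Duhamel form of \eqref{equ:gp} holds:
\begin{equation}\label{equ:duhamel}
U(-t)\gamma^{(k)}(t)=\gamma^{(k)}(0)-2i\kappa\int_0^tU(-\tau)B_{k+1}\gamma^{(k+1)}(\tau)\,d\tau .
\end{equation}
\end{enumerate}
\end{defn}

The solutions considered in \cite{MNPS}, namely admissible mild solutions in $L^\infty_{t\in[0,\infty)}\mathfrak H^\infty$, are regular. They satisfy in addition $\gamma^{(k)}\geq0$ and $\|\gamma^{(k)}(t)\|_{\frh_k^s}<R_s^{2k}$, neither of which we need.

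\begin{lem}\label{lem:reg}
A regular solution has the following properties.
\begin{enumerate}
\item[(a)] $\gamma^{(k)}\in C^1(J;H^s(\R^{2k}))$ for all $s$. In particular, \eqref{equ:gp} holds pointwise and may be differentiated in space any number of times.
\item[(b)] If $G$ is a spatial derivative of $\gamma^{(k)}(t)$ of any order $d\ge0$ and $V\subset\R^k$ is a linear subspace, then $\int_V|G(p+y;p'+y)|\,dy$ is bounded uniformly in $p,p'\in\R^k$ and locally uniformly in $t$.
\item[(c)] The identity $\gamma^{(k)}(\ux;\ux')=\int\gamma^{(k+1)}(\ux,y;\ux',y)\,dy$ holds everywhere and may be differentiated under the integral sign any number of times.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that restriction to an affine subspace of codimension $c$ is bounded from $H^{s+c}$ to $H^s$ for $s\ge0$, and that $\prod_\ell(1+\xi_\ell^2)\geq1+|\xi|^2$.

(a) The trace norm dominates the Hilbert--Schmidt norm, so $\gamma^{(k)}$ is locally bounded in every $H^s(\R^{2k})$. Since $B_{k+1}:H^{s+2}\to H^s$ is bounded, \eqref{equ:duhamel} shows that every $\gamma^{(k)}$ is continuous in every $H^s$. The integrand in \eqref{equ:duhamel} is therefore continuous, and (a) follows.

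(b) Take $s=d+k$. The singular value decomposition of $\Lambda^s\gamma^{(k)}\Lambda^s$ gives
\[
\gamma^{(k)}(\ux;\ux')=\sum_r c_rf_r(\ux)\overline{g_r(\ux')},\qquad \sum_r|c_r|=\|\gamma^{(k)}\|_{\frh_k^s},\qquad\|f_r\|_{H^s},\|g_r\|_{H^s}\leq1 .
\]
By Sobolev embedding we may differentiate $d$ times term by term. The resulting derivatives of $f_r$ and $g_r$ are uniformly bounded in $L^2$ of every translate of $V$. Now apply Cauchy--Schwarz to each term.

(c) Taking the partial trace of such a series term by term gives the identity almost everywhere. By (b), all derivatives of $\gamma^{(k+1)}(\ux,y;\ux',y)$ in $(\ux,\ux')$ are uniformly bounded in $L^1(dy)$. By Taylor's formula this is a smooth $L^1(dy)$-valued function of $(\ux,\ux')$, which proves (c).
\end{proof}

\section{Definition of the operators $\W_n^j$}\label{sec:def}

Write $D_x=-i\partial_x$. The integrals of the NLS are $I_n(\phi)=\int\overline\phi\,w_n[\phi]\,dx$, where
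\begin{equation}\label{equ:w}
w_1=\phi,\qquad w_{n+1}=D_xw_n+\kappa\overline\phi\sum_{\ell=1}^{n-1}w_\ell w_{n-\ell}.
\end{equation}
On kernels, let $B_{j,\ell}$ be the substitution $x_\ell=x_\ell'=x_j$. Let $\Tr_\ell$ set $x_\ell'=x_\ell$ and integrate in $x_\ell$, and let $\Tr$ be the integral over the whole diagonal. The remaining variables always keep their labels.

\begin{defn}[\cite{MNPS}]\label{defn:W}
For $j,n\geq1$ set $\W_1^j=\mathrm{Id}$ and\footnote{The factor $\kappa$ appears in the examples in the introduction of \cite{MNPS}, but is misprinted as $1$ in Definition 3.1 there. We have likewise corrected the constant in the Duhamel formula.}
\begin{equation}\label{equ:W}
\W_{n+1}^j=\Bigl(D_{x_j}\W_n^j+\kappa\sum_{\ell=1}^{n-1}B_{j,j+\ell}\,\bigl(\W_\ell^j\otimes\W_{n-\ell}^{j+\ell}\bigr)\Bigr)\Tr_{j+n}.
\end{equation}
\end{defn}

Thus $\W_n^j$ acts on the particles $j,\dots,j+n-1$ and retains only particle $j$. The two factors of the tensor product act, one after the other, on disjoint sets of particles. Proposition \ref{prop:W} will show that every step is well defined on a regular solution. In \cite{MNPS} the recursion is applied to products and then extended by averaging, which gives the same result (Remark \ref{rmk:same}).

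\section{Statement of the main result}\label{sec:main}

The following statement contains \cite[Theorem 4.4]{MNPS}.

\begin{thm}\label{main}
Let $(\gamma^{(k)}(t))_{k\in\bN}$ be a regular solution on $J$ of the focusing or defocusing hierarchy \eqref{equ:gp}. For all $n,j\geq1$, $k\geq j+n-1$ and $t\in J$,
\begin{equation}\label{equ:cons}
\Tr\W_n^j\gamma^{(k)}(t)=\Tr\W_n^j\gamma^{(k)}(0).
\end{equation}
Suppose moreover that $\mu$ is a de Finetti measure for the initial data, that is, a Borel probability measure on the unit sphere of $L^2(\R)$ with $\gamma^{(m)}(0)=\int(|\phi\rangle\langle\phi|)^{\otimes m}\,d\mu(\phi)$ for all $m$. Then
\begin{equation}\label{equ:avg}
\Tr\W_n^j\gamma^{(k)}(t)=\int I_n(\phi)\,d\mu(\phi).
\end{equation}
\end{thm}

\section{Conservation laws for formal products}\label{sec:formal}

\subsection{The bracket}
To each variable $y$ (such as $x$, $x_\ell$ or $x_\ell'$) attach commuting symbols $u_a(y)$ and $v_a(y)$, $a\geq0$. They stand for $D_y^a\phi(y)$ and $D_y^a\overline\phi(y)$, and we write $u=u_0$, $v=v_0$. On complex polynomials in these symbols define two kinds of derivations. The derivation $D_y$ raises by one the index of a symbol attached to $y$ and kills the other symbols. The derivation $E$, which stands for $i\partial_t$ in \eqref{equ:nls}, is given by
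\[
Eu_a(y)=D_y^a\,(u_2+2\kappa u^2v)(y),\qquad Ev_a(y)=-D_y^a\,(v_2+2\kappa uv^2)(y).
\]
Then $E$ commutes with each $D_y$, and with \emph{substitutions}, which rename or identify variables. It suffices to check this on single symbols, where it is clear.

Call a polynomial \emph{balanced} if it has no constant term and each of its monomials has as many factors $u_a$ as factors $v_b$. Given a regular solution, define the \emph{bracket} of a balanced polynomial by linearity and
\begin{equation}\label{equ:bracket}
\Br{\prod_{\ell=1}^m u_{a_\ell}(y_\ell)v_{b_\ell}(z_\ell)}
=\Bigl(\prod_{\ell=1}^mD_{x_\ell}^{a_\ell}D_{x_\ell'}^{b_\ell}\,\gamma^{(m)}\Bigr)(t,y_1,\dots,y_m;z_1,\dots,z_m).
\end{equation}
The variables $y_\ell,z_\ell$ need not be distinct. By the symmetry of $\gamma^{(m)}$, the right side does not depend on the order of the factors. In particular,
\[
\gamma^{(k)}=\br{M_1\cdots M_k},\qquad M_\ell:=u(x_\ell)v(x_\ell').
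\]

\begin{lem}\label{lem:rules}
The bracket obeys the following rules on balanced polynomials $P$.
\begin{enumerate}
\item[(i)] It commutes with each $D_y$ and with substitutions.
\item[(ii)] $\int\br{P\,u(y)v(y)}\,dy=\br P$ if $y$ does not occur in $P$.
\item[(iii)] $i\partial_t\br P=\br{EP}$.
\end{enumerate}
\end{lem}

\begin{proof}
Rule (i) follows from \eqref{equ:bracket} and the chain rule, and (ii) is Lemma \ref{lem:reg}(c). For $P=M_1\cdots M_k$ we have
\[
EP=\sum_{\ell=1}^k\Bigl(D_{x_\ell}^2-D_{x_\ell'}^2+2\kappa\,u(x_\ell)v(x_\ell)-2\kappa\,u(x_\ell')v(x_\ell')\Bigr)P,
\]
so in this case (iii) is exactly \eqref{equ:gp}. Every balanced monomial arises from some $M_1\cdots M_k$ by differentiations followed by a substitution. These operations commute with $\partial_t$, with $E$ and with the bracket, so (iii) holds in general.
\end{proof}

From now on $w_n(y)$ denotes the polynomial defined by \eqref{equ:w} with $u(y),v(y)$ in place of $\phi,\overline\phi$. Each of its monomials has one more factor $u_a$ than factors $v_b$.

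\begin{prop}\label{prop:W}
Let $Q$ be $1$ or a balanced polynomial in which the variables of the particles $j,\dots,j+n-1$ do not occur. Then
\begin{equation}\label{equ:Ww}
\W_n^j\br{Q\,M_j\cdots M_{j+n-1}}=\br{Q\,w_n(x_j)v(x_j')}.
\end{equation}
\end{prop}

\begin{proof}
The case $n=1$ is trivial. Assume the claim up to $n$, for all $j$ and $Q$, and apply \eqref{equ:W} to $\br{Q\,M_j\cdots M_{j+n}}$. By rule (ii), $\Tr_{j+n}$ deletes $M_{j+n}$. The first term of \eqref{equ:W} then gives $\br{Q\,(Dw_n)(x_j)v(x_j')}$. In the $\ell$-th summand we use the hypothesis twice, each time absorbing the other block of particles into $Q$, and obtain
\[
B_{j,j+\ell}\br{Q\,w_\ell(x_j)v(x_j')\,w_{n-\ell}(x_{j+\ell})v(x_{j+\ell}')}=\br{Q\,(vw_\ell w_{n-\ell})(x_j)\,v(x_j')}.
\]
By \eqref{equ:w} these terms add up to $\br{Q\,w_{n+1}(x_j)v(x_j')}$.
\end{proof}

\subsection{Densities and fluxes}
Here all symbols are attached to one variable $x$, and $D=D_x$. Define the balanced polynomials
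\[
\rho_n=vw_n,\qquad \sigma_n=vw_{n+1}-v_1w_n .
\]

\begin{lem}\label{lem:local}
For all $n\geq1$ we have $E\rho_n=D\sigma_n$.
\end{lem}

\begin{proof}
Write $f'=Df$ and $q=\kappa v$, so that $Eu=u''+2u^2q$ and $Eq=-q''-2uq^2$. In terms of the formal series $w=\sum_{n\geq1}w_n\lambda^{-n}$, the recursion \eqref{equ:w} is the Riccati equation
\begin{equation}\label{equ:ric}
\lambda w=u+w'+qw^2 .
\end{equation}
Let $Lf=\lambda f-f'-2qwf$. This operator is injective on Laurent series in $\lambda^{-1}$, since $Lf$ and $f$ have the same leading coefficient. From \eqref{equ:ric}, and from applying $D$ and $E$ to it,
\[
Lw=u-qw^2,\qquad Lw'=u'+q'w^2,\qquad L(Ew)=Eu+w^2Eq .
\]
We claim that
\begin{equation}\label{equ:Ew}
Ew=\lambda w'-u'+2uqw+q'w^2 .
\end{equation}
Indeed, applying $L$ to the four terms on the right gives
\begin{align*}
L(\lambda w')&=\lambda u'+\lambda q'w^2,\\
L(-u')&=-\lambda u'+u''+2qu'w,\\
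L(2uqw)&=2uq(u-qw^2)-2(u'q+uq')w,\\
L(q'w^2)&=\lambda q'w^2-q''w^2-2q'ww'-2qq'w^3 .
\end{align*}
The sum is $Eu+w^2Eq+2q'w(\lambda w-u-w'-qw^2)=L(Ew)$, which proves \eqref{equ:Ew}. Using \eqref{equ:Ew} and then \eqref{equ:ric},
\[
E(qw)=\lambda qw'-qu'-q''w+qq'w^2=(\lambda qw-qu-q'w)' .
\]
Take the coefficient of $\lambda^{-n}$ and divide by $\kappa$.
\end{proof}

\section{Conservation laws for general solutions}\label{sec:general}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}
Apply Proposition \ref{prop:W} to $\gamma^{(k)}=\br{M_1\cdots M_k}$, with $Q$ the product of the $M_\ell$ on which $\W_n^j$ does not act. By Lemma \ref{lem:reg}(b) the resulting kernel is integrable on the diagonal. Removing the factors of $Q$ by rule (ii), we find
\begin{equation}\label{equ:density}
\Tr\W_n^j\gamma^{(k)}(t)=\int_\R\br{\rho_n}(t,x)\,dx .
\end{equation}
Lemma \ref{lem:local} and rules (i) and (iii) give the continuity equation
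\begin{equation}\label{equ:continuity}
\partial_t\br{\rho_n}+\partial_x\br{\sigma_n}=0 .
\end{equation}
By Lemma \ref{lem:reg}(b) with $V=\R(1,\dots,1)$, the functions $\br{\rho_n}$, $\br{\sigma_n}$ and $\partial_x\br{\sigma_n}$ are bounded in $L^1(\R)$, locally uniformly in $t$. Hence $\int\partial_x\br{\sigma_n}\,dx=0$, and integrating \eqref{equ:continuity} in space and time proves \eqref{equ:cons}.

It remains to prove \eqref{equ:avg} at $t=0$. Let $\Pi_R$ be the projection onto frequencies $|\xi|\leq R$ in $L^2(\R^m)$. By monotone convergence,
\[
\int\|\phi\|_{H^s}^{2m}\,d\mu=\lim_{R\to\infty}\Tr\bigl(\Pi_R\Lambda^s\gamma^{(m)}(0)\Lambda^s\Pi_R\bigr)\leq\|\gamma^{(m)}(0)\|_{\frh_m^s}<\infty
\]
for all $m$ and $s$. Since $\|D^a\phi\|_{L^\infty}\leq\|\phi\|_{H^{a+1}}$, we may differentiate the formula for $\gamma^{(m)}(0)$ under the integral sign. Thus, for balanced $P$,
\begin{equation}\label{equ:expect}
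\br P\big|_{t=0}=\int P[\phi]\,d\mu(\phi),
\end{equation}
where $P[\phi]$ is obtained by replacing $u_a,v_a$ with $D^a\phi,D^a\overline\phi$. Take $P=\rho_n$ and integrate in $x$. Fubini's theorem applies, as one sees by estimating two factors of each monomial in $L^2$ and the others in $L^\infty$. With \eqref{equ:density} this gives \eqref{equ:avg}.
\end{proof}

\begin{rmk}\label{rmk:same}
In \cite{MNPS}, $\W_n^j\gamma^{(k)}(t)$ is defined as $\int\W_n^j(|\phi\rangle\langle\phi|)^{\otimes k}\,d\mu_t(\phi)$, where $\mu_t$ is the de Finetti measure at time $t$. This agrees with Definition \ref{defn:W}. Indeed, the proof of \eqref{equ:Ww} uses only rules (i) and (ii), which also hold for $P\mapsto P[\phi]$ when $\phi\in H^\infty$ and $\|\phi\|_{L^2}=1$. By \eqref{equ:expect} at time $t$, both definitions therefore give the kernel $\br{Q\,w_n(x_j)v(x_j')}$. The integrand has rank one and its trace norm $\|w_n[\phi]\|_{L^2}$ is $\mu_t$-integrable, so $\Tr$ is then the operator trace.
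\end{rmk}

\subsection{A further application}
The same argument recovers \cite[Proposition 6.3]{MNPS}.

\begin{cor}
Let $n_1,\dots,n_r\geq1$ and $j_\ell=1+n_1+\dots+n_{\ell-1}$. For every regular solution, the quantity
\[
\Tr\bigl(\W_{n_1}^{j_1}\otimes\dots\otimes\W_{n_r}^{j_r}\bigr)\gamma^{(n_1+\dots+n_r)}(t)
\]
does not depend on $t$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:W} it equals $\int_{\R^r}\br{\rho_{n_1}(y_1)\cdots\rho_{n_r}(y_r)}\,dy$. By Lemmas \ref{lem:rules} and \ref{lem:local}, the time derivative of the integrand is
\[
-\sum_{\ell=1}^r\partial_{y_\ell}\Br{\sigma_{n_\ell}(y_\ell)\prod_{m\neq\ell}\rho_{n_m}(y_m)}.
\]
Lemma \ref{lem:reg}(b) with $\dim V=r$ allows us to integrate as before.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALR} Z. Ammari, Q. Liard and C. Rouffort, \emph{On well-posedness and uniqueness for general hierarchy equations of Gross-Pitaevskii and Hartree type}, arXiv:1802.09041.

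\bibitem{CP} T. Chen and N. Pavlovi\'c, \emph{Higher order energy conservation and global well-posedness of solutions for Gross-Pitaevskii hierarchies}, Comm. Partial Differential Equations \textbf{39} (2014), 1597--1634.

\bibitem{CPT} T. Chen, N. Pavlovi\'c and N. Tzirakis, \emph{Energy conservation and blowup of solutions for focusing Gross-Pitaevskii hierarchies}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 1271--1290.

\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian methods in the theory of solitons}, Springer, Berlin, 1987.

\bibitem{HTX} Y. Hong, K. Taliaferro and Z. Xie, \emph{Unconditional uniqueness of the cubic Gross-Pitaevskii hierarchy with low regularity}, SIAM J. Math. Anal. \textbf{47} (2015), 3314--3341.

\bibitem{HM} R. L. Hudson and G. R. Moody, \emph{Locally normal symmetric states and an analogue of de Finetti's theorem}, Z. Wahrsch. Verw. Gebiete \textbf{33} (1976), 343--351.

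\bibitem{MNPRS} D. Mendelson, A. R. Nahmod, N. Pavlovi\'c, M. Rosenzweig and G. Staffilani, \emph{Poisson commuting energies for a system of infinitely many bosons}, Adv. Math. \textbf{406} (2022), 108525.

\bibitem{MNPS} D. Mendelson, A. R. Nahmod, N. Pavlovi\'c and G. Staffilani, \emph{An infinite sequence of conserved quantities for the cubic Gross-Pitaevskii hierarchy on $\R$}, Trans. Amer. Math. Soc. \textbf{371} (2019), 5179--5202. Numbering and misprints refer to the preprint arXiv:1612.09236.

\bibitem{RT} G.-C. Rota and B. D. Taylor, \emph{The classical umbral calculus}, SIAM J. Math. Anal. \textbf{25} (1994), 694--711.

\bibitem{Stormer} E. St{\o}rmer, \emph{Symmetric states of infinite tensor products of $C^*$-algebras}, J. Funct. Anal. \textbf{3} (1969), 48--68.

\bibitem{WSK} M. Wadati, H. Sanuki and K. Konno, \emph{Relationships among inverse method, B\"acklund transformation and an infinite number of conservation laws}, Progr. Theoret. Phys. \textbf{53} (1975), 419--436.

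\bibitem{ZS} V. E. Zakharov and A. B. Shabat, \emph{Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media}, Soviet Phys. JETP \textbf{34} (1972), 62--69.

\end{thebibliography}

\end{document}
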